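\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\add}{\operatorname{add}}
\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Top}{\operatorname{top}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Ker}{\operatorname{Ker}}
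\newcommand{\pd}{\operatorname{pd}}
\newcommand{\cores}{\operatorname{cores}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{Standardly stratified structures from triangular modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tsukamoto proved that a tilting module with a triangular matrix of composition multiplicities is the characteristic tilting module of a standardly stratified algebra.
We determine how far the tilting hypothesis can be weakened.
Let $T$ be a module that is triangular with respect to a partial order of height $h$.
We show that $T$ is a characteristic tilting module in each of the following cases: $T$ is self-orthogonal of finite projective dimension; the regular module has a finite $\add T$-coresolution and $T$ has no self-extensions in degrees $1,\dots,h$; or $T$ is unitriangular and has no self-extensions in degrees $1,\dots,2h+1$.
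The bounds $h$ and $2h+1$ are optimal for every field and every partial order.
In the first case, no bound depending only on the partial order exists, even for algebras with two simple modules.
\end{abstract}

\maketitle

\section{Introduction}

Quasi-hereditary algebras \cite{CPS1} and standardly stratified algebras \cite{CPS2} are defined by filtrations of projective modules by standard modules, which depend on a partial order $\unlhd$ on the set $\Lambda$ indexing the simple modules.
Such an algebra carries a distinguished tilting module $T=\bigoplus_{i\in\Lambda}T(i)$, its \emph{characteristic tilting module}, constructed by Ringel \cite{R} in the quasi-hereditary case and in \cite{AHLU,Xi} in general.
This module is \emph{triangular}, that is, $i$ is the greatest element of the support of $T(i)$.
In the quasi-hereditary case it is \emph{unitriangular}: the simple module $S(i)$ occurs exactly once in $T(i)$.

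Adachi, Chan, Kimura and Tsukamoto \cite{ACKT} determined which tilting modules arise from quasi-hereditary structures over an algebraically closed field.
Tsukamoto \cite[Theorems~1.2 and~4.2]{Ts} then proved, over any field, that every triangular tilting module is the characteristic tilting module of a standardly stratified structure.
Both results start from a module $T$ over an algebra $A$ that is known to satisfy all three tilting axioms.
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item The projective dimension of $T$ is finite.
\item $T$ is self-orthogonal: $\Ext^m_A(T,T)=0$ whenever $m\ge1$.
\item $A_A$ has a finite coresolution $0\to A\to T^0\to\dots\to T^l\to0$ by modules in $\add T$.
\end{enumerate}
Axiom (T1) is dropped in \cite[Theorem~3.5]{Ts}, but there the support condition is replaced by the existence of certain filtrations by rejects.
For general modules, (T3) cannot be dropped. Chang and Tang \cite{CT} found a module that satisfies (T1) and (T2) and has $|\Lambda|$ non-isomorphic indecomposable summands, but is not tilting.
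We therefore consider the following problem.

\begin{question}\label{quest}
Which of the tilting axioms, and how many degrees in \textup{(T2)}, are needed to conclude that a triangular module is a characteristic tilting module?
\end{question}

For $r\ge0$, consider the condition
\[
(\mathrm E_r)\qquad \Ext^m_A(T,T)=0\quad\text{for }1\le m\le r .
\]
The \emph{height} of $\unlhd$ is the largest $h$ for which there is a chain $i_0\lhd\dots\lhd i_h$.
Our main result is as follows.

\begin{theorem}[Theorems~\ref{thm:cores}, \ref{thm:pretilting} and~\ref{thm:qh}]\label{thmA}
Let $A$ be a basic finite dimensional algebra over a field, let $\unlhd$ be a partial order of height $h$ on $\Lambda$, and let $T$ be any $A$-module that is triangular with respect to $\unlhd$.
The following conditions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $(A,\unlhd)$ is standardly stratified and $T$ is its characteristic tilting module.
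\item $T$ satisfies \textup{(T1)} and \textup{(T2)}.
\item $T$ satisfies \textup{(T3)} and $(\mathrm E_h)$.
\end{enumerate}
If $T$ is unitriangular, they are also equivalent to each of the following.
\begin{enumerate}[label=\textup{(\roman*)},start=4]
\item $(A,\unlhd)$ is quasi-hereditary and $T$ is its characteristic tilting module.
\item $T$ satisfies $(\mathrm E_{2h+1})$.
\end{enumerate}
\end{theorem}

By (ii), the phenomenon found in \cite{CT} does not occur for triangular modules.
Likewise, the Wakamatsu tilting conjecture, to which a counterexample is given in \cite{O}, holds for triangular modules.
By (v), an algebra with $n$ simple modules is quasi-hereditary for some order if and only if it has a unitriangular module satisfying $(\mathrm E_{2n-1})$.
No finiteness or generation hypothesis enters this statement.

Our second result shows that none of the three vanishing ranges can be shortened.

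\begin{theorem}[Section~\ref{sec:optimal}]\label{thmB}
Fix a field $k$ and a finite poset $(\Lambda,\unlhd)$ of height $h$.
In each of the following cases, there are a basic finite dimensional $k$-algebra $A$ and a triangular $A$-module $T$ with the stated properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $h\ge1$: $T$ satisfies \textup{(T1)}, \textup{(T3)} and $(\mathrm E_{h-1})$, but not $(\mathrm E_h)$.
\item $T$ is unitriangular and satisfies $(\mathrm E_{2h})$, but not $(\mathrm E_{2h+1})$.
\item If $h\ge1$ and $p\ge3$ is any odd integer: $T$ satisfies \textup{(T1)} and $(\mathrm E_p)$, but not $(\mathrm E_{p+1})$.
\end{enumerate}
\end{theorem}

The proof of (ii)$\Rightarrow$(i) uses the reduction at a minimal vertex from \cite[Section~4.2]{Ts}, to which we add a generation argument.
The criteria (iii) and (v) need different arguments, since that reduction relies on (T1) and on vanishing in all degrees.
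For Theorem~\ref{thmB}(3), we construct a local algebra with a module of period $p$ that has no self-extensions in degrees $1,\dots,p-1$.
Finally, we show that a triangular module satisfying only (T2) need not even be faithful (Example~\ref{ex:unfaithful}).

\section{Preliminaries}

\subsection{Notation}
Let $k$ be a field, $\DD=\Hom_k(-,k)$, and $A$ a basic finite dimensional $k$-algebra.
Modules are finite dimensional right modules, and paths are composed from left to right.
Write $1=\sum_{i\in\Lambda}e_i$ with primitive orthogonal idempotents $e_i$, and put $P(i)=e_iA$, $S(i)=\Top P(i)$ and $\supp X=\{i\mid Xe_i\ne0\}$.

We fix a partial order $\unlhd$ on $\Lambda$.
Let $\hgt(i)$ be the largest $r$ for which there is a chain $i_0\lhd\dots\lhd i_r=i$, and put $h=\max_i\hgt(i)$.
A subset $\Gamma\subseteq\Lambda$ is a \emph{lower set} if $j\unlhd i\in\Gamma$ implies $j\in\Gamma$.

For a family $\Theta=(\Theta(i))_{i\in\Lambda}$, let $\F(\Theta)$ be the class of modules filtered by members of $\Theta$.
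We write $\F(\Theta(\lhd i))$ or $\F(\Theta(\rhd i))$ if only the indices $j\lhd i$ or $j\rhd i$ are allowed.
An \emph{$\add T$-coresolution of length $l$} of $X$ is an exact sequence $0\to X\to T^0\to\dots\to T^l\to0$ with $T^m\in\add T$, and $\cores(\add T)$ is the class of modules having one of some length.
The smallest thick subcategory of $\mathsf D^b(\mod A)$ containing $T$ is denoted by $\thick T$.

\subsection{Triangular modules and characteristic tilting modules}

\begin{definition}\label{def:triangular}
A module $T=\bigoplus_{i\in\Lambda}T(i)$ with all $T(i)$ indecomposable is \emph{triangular} if
\[
i\in\supp T(i)\subseteq\{j\mid j\unlhd i\}\qquad\text{for all }i\in\Lambda.
\]
It is \emph{unitriangular} if in addition $[T(i):S(i)]=1$ for all $i$.
\end{definition}

The requirement $i\in\supp T(i)$ is not part of \cite[Definition~4.1]{Ts}.
Theorem~\ref{thm:pretilting} shows that it is automatic for basic modules satisfying (T1) and (T2), so Theorem~\ref{thmA} does extend the criterion of \cite{Ts}.

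Let $K(i)$ be the trace of $\bigoplus_{j\not\unlhd i}P(j)$ in $P(i)$, and let $\Delta(i)=P(i)/K(i)$ be the \emph{standard module}.
The pair $(A,\unlhd)$ is \emph{standardly stratified} if $K(i)\in\F(\Delta(\rhd i))$ for all $i$, and \emph{quasi-hereditary} if in addition $[\Delta(i):S(i)]=1$ for all $i$.
The next result is due to \cite{R,AHLU,Xi}; see \cite[Theorem~2.11 and Proposition~2.12]{Ts} for its formulation with partial orders.

\begin{proposition}\label{prop:char}
If $(A,\unlhd)$ is standardly stratified, then there is a basic tilting module $T_\unlhd=\bigoplus_{i\in\Lambda}T_\unlhd(i)$, with each $T_\unlhd(i)$ indecomposable, having the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\add T_\unlhd$ consists of the $X\in\F(\Delta)$ with $\Ext^1_A(\Delta(i),X)=0$ for all $i$.
\item There are exact sequences $0\to\Delta(i)\to T_\unlhd(i)\to X(i)\to0$ with $X(i)\in\F(\Delta(\lhd i))$.
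\item $\F(\Delta)=\cores(\add T_\unlhd)$.
\end{enumerate}
\end{proposition}

By (2), the module $T_\unlhd$ is triangular, and it is unitriangular exactly when $(A,\unlhd)$ is quasi-hereditary.
We call a triangular module $T$ \emph{characteristic} if $(A,\unlhd)$ is standardly stratified and $T(i)\cong T_\unlhd(i)$ for all $i$.
Thus Theorem~\ref{thmA} amounts to the assertion that each of (ii), (iii) and (v) forces $T$ to be characteristic.
Since the label of $T(i)$ is the greatest element of its support, (1) gives the following test.

\begin{lemma}\label{lem:recognize}
Let $(A,\unlhd)$ be standardly stratified and $T$ triangular.
If $T\in\F(\Delta)$ and $\Ext^1_A(\Delta(i),T)=0$ for all $i$, then $T$ is characteristic.
\end{lemma}

\subsection{Idempotent ideals}
We need two standard comparison results.

\begin{lemma}[see \cite{APT}]\label{lem:APT}
Let $e\in A$ be an idempotent and $B=eAe$.
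\begin{enumerate}[label=\textup{(\arabic*)}]
\item Suppose that $X$ has a finite projective resolution with terms in $\add eA$.
Then $\pd_BXe<\infty$ and $Xe\otimes^{\mathbf L}_BeA\cong X$, and $(-)e$ induces isomorphisms $\Ext^m_A(X,Y)\cong\Ext^m_B(Xe,Ye)$ for all $Y$ and $m\ge0$.
\item If $AeA\in\add eA$, then $\Ext^m_{A/AeA}(X,Y)\cong\Ext^m_A(X,Y)$ for all $A/AeA$-modules $X,Y$ and $m\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $Q\in\add eA$, the $B$-module $Qe$ is projective, and there are natural isomorphisms $Qe\otimes_BeA\cong Q$ and $\Hom_A(Q,Y)\cong\Hom_B(Qe,Ye)$. This gives (1).
In (2), we have $\Ext^m_A(A/AeA,Y)=0$ for $m\ge1$, so a projective resolution of $X$ over $A/AeA$ computes both sides.
\end{proof}

\section{A coresolution criterion for characteristic tilting modules}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:cores}
A triangular module satisfying \textup{(T3)} and $(\mathrm E_h)$ is characteristic.
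\end{theorem}

\subsection{Coresolutions by triangular modules}
We call an $\add T$-coresolution \emph{reduced} if all maps $T^m\to T^{m+1}$ are radical morphisms.
Every coresolution becomes reduced after direct summands of the form $T(i)\xrightarrow{\sim}T(i)$ are removed from the complex $T^\bullet$.
The length of a reduced coresolution is bounded by triangularity alone.

\begin{lemma}\label{lem:length}
Let $T$ be triangular, and let $0\to X\to T^0\to\dots\to T^l\to0$ be a reduced $\add T$-coresolution with $T^l\ne0$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $x\in\Lambda$ is maximal, then $T^me_x=0$ for $m\ge1$, and hence $Xe_x=T^0e_x$.
\item There is $j\in\supp X$ with $l\le\hgt(j)$. In particular, $l\le h$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $T(i)$ occurs as a summand of some term, let $m(i)$ be the last degree in which it occurs. We claim:
\begin{quote}
if $m(i)\ge1$ or $i\notin\supp X$, then some $T(j)$ with $j\rhd i$ occurs and satisfies $m(j)\ge m(i)-1$.
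\end{quote}
Suppose otherwise, and put $m=m(i)$ and $T^{-1}=0$.
For $r\ge m-1$, only copies of $T(i)$ contribute to $T^re_i$.
Hence $T^{m+1}e_i=0$.
The complex $T^\bullet e_i$ is exact in degree $m$, so $T^{m-1}e_i\to T^me_i$ is surjective.
Put $W=T(i)e_i\ne0$ and $J=\rad\End_A(T(i))$.
This surjection is a map $W^{\oplus a}\to W^{\oplus b}$ with $b\ge1$, given by a matrix over $J$.
Therefore $JW=W$, which is impossible because $J$ is nilpotent. This proves the claim.

If $x$ is maximal, the claim shows that $T(x)$ can occur only in degree $0$. As $T(j)e_x=0$ for $j\ne x$, we obtain (1).
For (2), start with a summand $T(i_0)$ of $T^l$ and apply the claim as long as possible.
We obtain a chain $i_0\lhd\dots\lhd i_r$ with $m(i_r)=0$ and $i_r\in\supp X$.
The function $m$ drops by at most one at each step, so $l\le r\le\hgt(i_r)$.
\end{proof}

\begin{lemma}\label{lem:closure}
Let $T$ be a triangular module satisfying $(\mathrm E_h)$.
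\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $X$ has an $\add T$-coresolution of length less than $h$, then $\Ext^1_A(X,T)=0$.
\item The class $\cores(\add T)$ is closed under direct summands and kernels of epimorphisms.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $X$ has a coresolution of length $l$, dimension shifting gives $\Ext^m_A(X,T)=0$ for $1\le m\le h-l$.

(2) Let $X\in\cores(\add T)$.
By Lemma~\ref{lem:length}(2), it has a coresolution $T^\bullet$ of length $l\le h$.
Break it into exact sequences $0\to Z^m\to T^m\to Z^{m+1}\to0$ with $Z^0=X$.
By (1), we have $\Ext^1_A(Z^{m+1},T)=0$, so every $Z^m\to T^m$ is a left $\add T$-approximation.

Let $X'$ be a direct summand of $X$.
Its minimal left $\add T$-approximation is a direct summand of the morphism $X\to T^0$.
It is therefore injective, and its cokernel is a direct summand of $Z^1$.
Induction on $l$ gives $X'\in\cores(\add T)$.

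Let $f\colon X\to Y$ be an epimorphism, and let $U^\bullet$ be an $\add T$-coresolution of $Y$.
By the approximation property, $f$ extends to a chain map $T^\bullet\to U^\bullet$.
Its shifted cone has terms $T^m\oplus U^{m-1}$ in degrees $m\ge0$, and its only cohomology is $\Ker f$ in degree $0$.
Hence $\Ker f\in\cores(\add T)$.
\end{proof}

\subsection{Proof of the coresolution criterion}

\begin{proof}[Proof of Theorem~\ref{thm:cores}]
We argue by induction on $|\Lambda|$.
By Lemma~\ref{lem:closure}(2), every $P(i)$ lies in $\cores(\add T)$.
Choose a maximal element $x$, and put
\[
e=e_x,\qquad \bar A=A/AeA,\qquad T'=\bigoplus_{i\ne x}T(i),\qquad U=T(x)eA,\qquad Y=T(x)/U.
\]

\emph{Step 1: $U\cong P(x)=\Delta(x)$, $AeA\in\add P(x)$, and $Y,\bar A\in\cores(\add T')$.}
Take a reduced coresolution of a module $X\in\cores(\add T)$, and write $X\subseteq T^0=T(x)^{\oplus a}\oplus T''$ with $T''\in\add T'$.
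By Lemma~\ref{lem:length}(1), we have $XeA=T^0eA=U^{\oplus a}$.
This gives an exact sequence
\begin{equation}\label{eq:quotient}
0\to X/XeA\to Y^{\oplus a}\oplus T''\to T^0/X\to0
\end{equation}
whose last term lies in $\cores(\add T)$.

For $X=P(x)$ we have $X=XeA$, so $a=1$ and $U\cong P(x)$.
Thus $\supp P(x)\subseteq\supp T(x)$, and hence $\Delta(x)=P(x)$.
Moreover, $Y$ is a direct summand of $T^0/X$, so $Y\in\cores(\add T)$.
For $X=A$ we now obtain $AeA\in\add P(x)$, and \eqref{eq:quotient} and Lemma~\ref{lem:closure}(2) give $\bar A\in\cores(\add T)$.
Since $Ye=0=\bar Ae$, Lemma~\ref{lem:length}(1) shows that $T(x)$ does not occur in reduced coresolutions of $Y$ and $\bar A$.

If $\Lambda=\{x\}$, then $T=U\cong A$ and we are done.
Otherwise, $T'$ is a triangular $\bar A$-module for the poset $\Lambda\setminus\{x\}$, whose height is at most $h$.
Over $\bar A$, it satisfies (T3) by Step~1 and $(\mathrm E_h)$ by Lemma~\ref{lem:APT}(2).
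By induction, $T'$ is characteristic over $\bar A$.

\emph{Step 2: $(A,\unlhd)$ is standardly stratified.}
We have $K(x)=0$. Let $i\ne x$.
Since $x\not\unlhd i$, the module $\Delta(i)$ is also the standard $\bar A$-module at $i$, and $K(i)/P(i)eA\in\F(\Delta(\rhd i))$.
As $P(i)eA\in\add\Delta(x)$, it remains to show that $P(i)e=0$ unless $i\lhd x$.
Embed $P(i)$ into $T(x)^{\oplus a}\oplus T''$ as above.
If $i\not\lhd x$, then $\Hom_A(P(i),T(x))=0$, so $P(i)\subseteq T''$ and $P(i)e=0$.

\emph{Step 3: $T$ is characteristic.}
By Proposition~\ref{prop:char}(3) for $\bar A$, both $T'$ and $Y$ lie in $\F(\Delta)$. Hence $T\in\F(\Delta)$.
If $i$ is maximal in $\Lambda$, then $\Delta(i)$ is projective, by Step~1 applied to $i$.
If $i$ is not maximal, then $\Delta(i)\in\cores(\add T')$, and all elements of its support have height less than $h$.
In this case $\Ext^1_A(\Delta(i),T)=0$ by Lemmas~\ref{lem:length}(2) and~\ref{lem:closure}(1).
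Lemma~\ref{lem:recognize} completes the proof.
\end{proof}

\section{A pretilting criterion for characteristic tilting modules}

We now remove (T3). Here the condition $i\in\supp T(i)$ is part of the conclusion.

\begin{theorem}\label{thm:pretilting}
Let $T=\bigoplus_{i\in\Lambda}T(i)$, where the $T(i)$ are pairwise non-isomorphic indecomposable modules with $\supp T(i)\subseteq\{j\mid j\unlhd i\}$.
If $T$ satisfies \textup{(T1)} and \textup{(T2)}, then $T$ is triangular and characteristic. In particular, it is a tilting module.
\end{theorem}

For $X=M$, the next lemma appears in the proof of \cite[Proposition~4.11]{Ts}, and the argument is the same.

\begin{lemma}\label{lem:last}
Suppose that $\supp M=\{x\}$, $\pd X<\infty$ and $\Ext^m_A(X,M)=0$ for all $m\ge1$.
Then $\Ext^m_A(X,S(x))=0$ for all $m\ge1$.
\end{lemma}

\begin{proof}
Otherwise, let $d\ge1$ be maximal with $\Ext^d_A(X,S(x))\ne0$.
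Choose an exact sequence $0\to N\to M\to S(x)\to0$.
All composition factors of $N$ are isomorphic to $S(x)$, so $\Ext^{d+1}_A(X,N)=0$.
Hence $0=\Ext^d_A(X,M)\to\Ext^d_A(X,S(x))$ is surjective, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pretilting}]
In Steps 1--3 we show, by induction on $|\Lambda|$, that $T$ is triangular and $A\in\thick T$.
Choose a minimal element $x$, and put
\[
\varepsilon=1-e_x,\qquad B=\varepsilon A\varepsilon,\qquad D=A/A\varepsilon A,\qquad U=T\varepsilon A.
\]
The algebra $D$ is local.

\emph{Step 1: $T(x)\cong D$ and $T/U\in\add D$, and both $U$ and $A\varepsilon A$ have finite projective resolutions with terms in $\add\varepsilon A$.}
Since $\supp T(x)=\{x\}$, Lemma~\ref{lem:last} gives $\Ext^m_A(T,S(x))=0$ for $m\ge1$.
In a minimal projective presentation $Q_1\to Q_0\to T(i)\to0$, we therefore have $Q_1\in\add\varepsilon A$.
Thus $T(i)/T(i)\varepsilon A\cong Q_0\otimes_AD$ is a free $D$-module.
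In particular, $T(i)\varepsilon=0$ forces $T(i)\cong D$.
Hence $T(x)\cong D$, and $T(i)\varepsilon\ne0$ for $i\ne x$.

For $X=T$ and for $X=A$, we now have an exact sequence
\begin{equation}\label{eq:trace}
0\to X\varepsilon A\to X\to T(x)^{\oplus r}\to0 .
\end{equation}
It shows that $\pd X\varepsilon A<\infty$ and $\Ext^m_A(X\varepsilon A,S(x))=0$ for $m\ge1$.
Also $\Hom_A(X\varepsilon A,S(x))=0$.
So $P(x)$ does not occur in the minimal projective resolution of $X\varepsilon A$.

If $\Lambda=\{x\}$, then $T\cong D=A$, which starts the induction. Assume $|\Lambda|\ge2$.

\emph{Step 2: the $B$-module $T\varepsilon=\bigoplus_{i\ne x}T(i)\varepsilon$ satisfies the hypotheses of the theorem.}
We follow \cite[Proposition~4.14]{Ts}.
The support condition is clear.
Since $T\varepsilon=U\varepsilon$, Lemma~\ref{lem:APT}(1) gives $\pd_BT\varepsilon<\infty$ and
$\Ext^m_B(T\varepsilon,T\varepsilon)\cong\Ext^m_A(U,T)$ for $m\ge0$.
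By \eqref{eq:trace} and (T2), these groups vanish for $m\ge1$, and the algebra homomorphism $\End_A(T)\to\End_B(T\varepsilon)$ is surjective.
As $\End_A(T)$ is basic, the nonzero modules $T(i)\varepsilon$ are indecomposable and pairwise non-isomorphic.

\emph{Step 3: $T$ is triangular and $A\in\thick T$.}
By induction, $T(i)e_i\ne0$ for $i\ne x$, and $B\in\thick(U\varepsilon)$.
Applying $-\otimes^{\mathbf L}_B\varepsilon A$ and Lemma~\ref{lem:APT}(1), we obtain $\varepsilon A\in\thick U$.
By \eqref{eq:trace}, we have $U\in\thick T$.
Hence $\thick T$ contains $\varepsilon A$, and so it contains $A\varepsilon A$ by Step~1.
It also contains $D\cong T(x)$, and therefore $A$.

\emph{Step 4: $T$ satisfies \textup{(T3)}.}
This step is standard.
By (T2), the functor $\mathsf K^b(\add T)\to\mathsf D^b(\mod A)$ is fully faithful \cite[Lemma~III.2.1]{H}.
Its essential image is $\thick T$, because $\mathsf K^b(\add T)$ is idempotent complete.
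Thus $A$ is isomorphic in $\mathsf D^b(\mod A)$ to a bounded complex $T^\bullet$ over $\add T$ with radical differentials.
If $T^a$ is its first nonzero term, the identity of $T^a$ defines a chain map $T^\bullet\to T^a[-a]$ that is not null-homotopic.
Hence $\Hom_{\mathsf D^b(\mod A)}(A,T^a[-a])\ne0$, and so $a=0$.
Therefore $T^\bullet$ is a coresolution of $A$, and Theorem~\ref{thm:cores} applies.
\end{proof}

\section{A self-extension criterion for quasi-hereditary algebras}

For unitriangular modules, both (T1) and (T3) can be removed.
The following theorem completes the proof of Theorem~\ref{thmA}.

\begin{theorem}\label{thm:qh}
If $T$ is unitriangular and satisfies $(\mathrm E_{2h+1})$, then $(A,\unlhd)$ is quasi-hereditary and $T$ is characteristic.
\end{theorem}

Let $T$ be unitriangular, and let $Z(i)$ be the largest submodule of $T(i)$ with $Z(i)e_i=0$. Put
\[
\Theta(i)=T(i)e_iA,\qquad C(i)=T(i)/\Theta(i),\qquad \Psi(i)=T(i)/Z(i).
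\]
Since $[T(i):S(i)]=1$, the top of $\Theta(i)$ and the socle of $\Psi(i)$ are isomorphic to $S(i)$.
The modules $\rad\Theta(i)$, $\Psi(i)/S(i)$, $C(i)$ and $Z(i)$ are supported in $\{j\mid j\lhd i\}$.
Passing to the unitriangular $A^{\mathrm{op}}$-module $\DD T$ interchanges the roles of $(\Theta,C)$ and $(\Psi,Z)$.

We use the familiar argument behind the cohomological criterion for good filtrations; compare \cite[II.4.16]{J}.

\begin{lemma}\label{lem:filtration}
Let $\Gamma$ be a lower set such that $\Ext^2_A(\Theta(i),\Psi(j))=0$ for all $i,j\in\Gamma$.
If $\supp X\subseteq\Gamma$ and $\Ext^1_A(X,\Psi(j))=0$ for all $j\in\Gamma$, then $X$ is filtered by modules $\Theta(i)$ with $i\in\Gamma$.
\end{lemma}

\begin{proof}
Assume $X\ne0$, and choose $i$ minimal in $\supp(\Top X)$.
For $j\lhd i$, minimality gives $\Hom_A(X,\Psi(j)/S(j))=0$, so $\Ext^1_A(X,S(j))$ embeds into $\Ext^1_A(X,\Psi(j))=0$.
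Hence $\Ext^1_A(X,\rad\Theta(i))=0$, and an epimorphism $X\to S(i)$ lifts to an epimorphism $X\to\Theta(i)$.
By the assumption on $\Ext^2$, its kernel again satisfies the hypotheses on $X$.
The assertion follows by induction on the length of $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qh}]
\emph{Step 1: for every $i\in\Lambda$,}
\begin{equation}\label{eq:filt}
C(i)\in\F(\Theta(\lhd i))\quad\text{and}\quad Z(i)\in\F(\Psi(\lhd i)).
\end{equation}
Suppose that \eqref{eq:filt} holds on a lower set $\Gamma$. Then, for $i,j\in\Gamma$ and $m\ge1$,
\begin{align}
\Ext^m_A(T,\Psi(j))&=0&&\text{if }m+\hgt(j)\le2h+1,\label{eq:a}\\
\Ext^m_A(\Theta(i),\Psi(j))&=0&&\text{if }m+\hgt(i)+\hgt(j)\le2h+1.\label{eq:b}
\end{align}
Indeed, these follow by induction on $\hgt(j)$ and on $\hgt(i)$, respectively, from the exact sequences
\begin{gather*}
\Ext^m_A(T,T(j))\to\Ext^m_A(T,\Psi(j))\to\Ext^{m+1}_A(T,Z(j)),\\
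\Ext^m_A(T(i),\Psi(j))\to\Ext^m_A(\Theta(i),\Psi(j))\to\Ext^{m+1}_A(C(i),\Psi(j)).
\end{gather*}

Now let $x\in\Lambda$, and assume inductively that \eqref{eq:filt} holds on $\Gamma=\{j\mid j\lhd x\}$.
All elements of $\Gamma$ have height at most $h-1$, so \eqref{eq:b} shows that Lemma~\ref{lem:filtration} applies to $\Gamma$.
For $j\in\Gamma$ we have $\Hom_A(\Theta(x),\Psi(j))=0$.
Hence $\Ext^1_A(C(x),\Psi(j))$ embeds into $\Ext^1_A(T(x),\Psi(j))$, which vanishes by \eqref{eq:a}.
Thus $C(x)\in\F(\Theta(\lhd x))$, and dually $Z(x)\in\F(\Psi(\lhd x))$.
Consequently, \eqref{eq:filt}, \eqref{eq:a} and \eqref{eq:b} hold on all of $\Lambda$.

\emph{Step 2: $\Theta(i)\cong\Delta(i)$ and $\supp(\Top K(i))\subseteq\{j\mid j\rhd i\}$.}
By \eqref{eq:b}, we have $\Ext^1_A(\Theta(i),\Psi(j))=0$ for all $i,j$.
If $i\not\lhd j$, then $\Hom_A(\Theta(i),\Psi(j)/S(j))=0$, and hence $\Ext^1_A(\Theta(i),S(j))=0$.
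So the kernel $K$ of a projective cover $P(i)\to\Theta(i)$ has its top supported in $\{j\mid j\rhd i\}$.
This gives $K\subseteq K(i)$. The reverse inclusion holds because $\supp\Theta(i)\subseteq\{j\mid j\unlhd i\}$.

\emph{Step 3: $K(i)\in\F(\Delta(\rhd i))$.}
We have $\Ext^2_A(\Theta(i),\Psi(j))=0$ for all $i,j$.
Indeed, $\Theta(i)$ is projective by Step~2 if $\hgt(i)=h$, and \eqref{eq:b} applies otherwise.
Hence $\Ext^1_A(K(i),\Psi(j))=0$ for all $j$, and Lemma~\ref{lem:filtration} gives $K(i)\in\F(\Theta)$.
Suppose that $\Theta(j)$ occurs in such a filtration of $K(i)$.
The functor $\Hom_A(-,\Psi(j))$ is exact on $\F(\Theta)$ and does not vanish on $\Theta(j)$, so $\Hom_A(K(i),\Psi(j))\ne0$.
Hence some $l\in\supp(\Top K(i))$ lies in $\supp\Psi(j)$, and $i\lhd l\unlhd j$ by Step~2.

Since $[\Theta(i):S(i)]=1$, the pair $(A,\unlhd)$ is quasi-hereditary.
We have $T\in\F(\Delta)$ by \eqref{eq:filt}, and $\Ext^1_A(\Delta(i),T)=0$ by the dual of \eqref{eq:a}.
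Therefore $T$ is characteristic by Lemma~\ref{lem:recognize}.
\end{proof}

\section{Optimality of the criteria}\label{sec:optimal}

In this section we prove Theorem~\ref{thmB}.
It is enough to treat the chain $0<1<\dots<h$ in (1) and (2), and a chain with two elements in (3).
Indeed, for a general poset we choose such a chain in it, multiply the algebra by one copy of $k$ for each remaining element $i$, and put $T(i)=S(i)$ for these elements.

\subsection{The two finite ranges}
The following examples prove Theorem~\ref{thmB}(1) and (2).

\begin{example}
Let $h\ge1$, and let $A$ be the radical square zero algebra with quiver
\[
0\longrightarrow1\longrightarrow\cdots\longrightarrow h-1\rightrightarrows h,
\]
where the last two arrows are called $a$ and $b$.
Let $N$ be the module with basis $u_0,\dots,u_3$ at $h-1$ and $v_1,v_2,v_3$ at $h$, such that $u_ja=v_{j+1}$ and $u_jb=v_j$, where $v_0=v_4=0$.
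This is an indecomposable preinjective Kronecker module. Put
\[
T(0)=S(0),\qquad T(i)=P(i-1)\quad(1\le i\le h-1),\qquad T(h)=N.
\]
Then $T$ is triangular, and (T1) holds because $A$ has finite global dimension.
The submodule $u_1A\oplus v_3A$ of $N$ gives an exact sequence
\[
0\to P(h-1)\oplus P(h)\to N\to S(h-1)^{\oplus3}\to0.
\]
Together with the sequences $0\to S(i)\to T(i)\to S(i-1)\to0$ for $1\le i\le h-1$, it yields (T3).

The modules $T(i)$ with $i<h$ are injective, and those with $0<i<h$ are also projective.
The self-extensions of $N$ can be computed over the Kronecker algebra, so they vanish.
Hence $\Ext^m_A(T,T)=\Ext^m_A(S(0),N)$ for $m\ge1$.
The minimal projective resolution of $S(0)$ has the term $P(m)$ in degree $m<h$ and $P(h)^{\oplus2}$ in degree $h$.
Applying $\Hom_A(-,N)$ leaves the injective map $(a,b)\colon k^4\to k^6$ in degrees $h-1$ and $h$.
Thus $(\mathrm E_{h-1})$ holds and $\Ext^h_A(T,T)\cong k^2$.
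\end{example}

\begin{example}
Let $h\ge0$.
Take the quiver with vertices $0,\dots,h$, arrows $a_i\colon i-1\to i$ and $b_i\colon i\to i-1$ for $1\le i\le h$, and a loop $y$ at $h$.
Define $A$ by the zigzag relations: paths of length three vanish, paths of length two with distinct endpoints vanish, and any two cycles of length two at the same vertex are equal.
The algebra $A$ is self-injective. The module $T$ given by
\[
T(0)=S(0),\qquad T(i)=P(i-1)\quad(1\le i\le h)
\]
is unitriangular, and $\Ext^m_A(T,T)=\Ext^m_A(S(0),S(0))$ for $m\ge1$.

Write $(c_1,\dots,c_{2h+1})=(a_1,\dots,a_h,y,b_h,\dots,b_1)$.
Each $c_mA$ has length two, $\rad P(0)=c_1A$, and $c_mc_{m+1}=0$.
Since $P(i)$ has length four for $i\ge1$, it follows that $\Omega^mS(0)\cong c_mA$ for $1\le m\le2h+1$.
The top of $c_mA$ is the simple module at the target of $c_m$, and this target is $0$ only for $m=2h+1$.
Thus $(\mathrm E_{2h})$ holds and $\Ext^{2h+1}_A(T,T)\ne0$.
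\end{example}

\subsection{Modules of finite projective dimension}
Theorem~\ref{thmB}(3) follows from the next result, applied to $T(1)=S(1)$, $T(2)=P(2)$ and the order $1<2$.

\begin{theorem}\label{thm:gap}
For every field $k$ and every odd integer $p\ge3$, there is a basic finite dimensional $k$-algebra $A$ with $\Lambda=\{1,2\}$ such that $\pd S(1)=p+1$ and, for all $m\ge1$,
\[
\Ext^m_A(S(1),P(2))=0,\qquad \Ext^m_A(S(1),S(1))\ne0\iff m=p+1 .
\]
\end{theorem}

In this subsection, ``graded'' means graded by $\ZZ/p$.
Let $R=k[z]/(z^2)$ with $\deg z=1$.
Bimodules are finite dimensional and graded, and their morphisms preserve degrees.
We write $\Hom_R(X,Y)$ for the graded space of all right $R$-linear maps.

An $R$-bimodule is \emph{free} if it is a direct sum of degree shifts of $R\otimes_kR$.
The free bimodules are both the projective and the injective objects among $R$-bimodules, so the stable category of $R$-bimodules is triangulated.
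If $X$ is free as a left $R$-module and $Y$ is free as a right $R$-module, then $X\otimes_kY$ is a free bimodule.
For such an $X$ and a free bimodule $F$, the bimodule $\Hom_R(F,X)$ is also free, since $\Hom_R(R\otimes_kR,X)\cong X\otimes_k\DD R$.

We say that a finite dimensional graded algebra has \emph{property} (L) if it has a nilpotent graded ideal with quotient $k[t]/(t^p-1)$, where $\deg t=1$.
Such an algebra has a unit of degree one, and its degree zero part is local.

\begin{proposition}\label{prop:G}
There is a graded algebra $G$ with property \textup{(L)} that contains $R$ as a graded subalgebra and is isomorphic, as an $R$-bimodule, to the direct sum of $R$ and a free bimodule.
\end{proposition}

The first step of the proof cancels shifted copies of an object in pairs, in the spirit of Thomason's description of dense subcategories \cite{Th}.

\begin{proof}
\emph{Step 1: a filtered bimodule $C$.}
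Let $C$ be the free right $R$-module with basis $u_j,v_j,w_j$ $(j\in\ZZ/p)$, where the subscript is the degree.
For $0\le j\le p-1$, form the ordered pairs
\[
(u_j,v_{j+1})\ \text{and}\ (v_j,w_{j+1})\quad\text{if $j$ is odd},\qquad (u_j,w_{j+1})\quad\text{if $j$ is even}.
\]
Since $p$ is odd, $v_0$ lies in no pair, and every other basis element lies in exactly one.
Define a right $R$-linear left action of $z$ by
\[
zv_0=v_0z,\qquad zc=c'+cz,\quad zc'=-c'z\quad\text{for each pair }(c,c').
\]
Then $z^2$ acts as zero, and each pair spans a free bimodule of rank one.
Hence $C=v_0R\oplus F$ with $v_0R\cong R$ and $F$ free.

Let $C_2$ be the right submodule generated by the $w_j$, and $C_1$ the one generated by the $v_j$ and $w_j$.
Then $C=C_0\supset C_1\supset C_2\supset C_3=0$ is a flag of subbimodules.
Each layer $\bar C_a=C_a/C_{a+1}$ has a right $R$-basis $(c_j)_{j\in\ZZ/p}$ with $\deg c_j=j$ and $zc_j=\pm c_jz$.

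\emph{Step 2: an algebra $E$ with property \textup{(L)} acting on $C$.}
Consider the skew group algebra
\[
H=\bigl(k[z_j\mid j\in\ZZ/p]/(z_j^2\mid j\in\ZZ/p)\bigr)\rtimes\langle t\rangle,\qquad t^p=1,\quad tz_jt^{-1}=z_{j+1},
\]
graded by $\deg z_j=\deg t=1$.
It has property (L), and it is free on each side over $R$, embedded by $z\mapsto z_0$.
It acts right $R$-linearly on each $\bar C_a$: let $t$ send $c_j$ to $c_{j+1}$, and let $z_j$ act as $t^jzt^{-j}$.
The relations hold because every $z_j$ has image in $\bar C_az$, so that all products $z_iz_j$ act as zero.

Let $E\subseteq H\times\Hom_R(C,C)$ be the graded algebra of pairs $(g,f)$ such that $f$ preserves the flag and induces the action of $g$ on every layer.
Embed $R$ in $E$ by sending $z$ to the pair consisting of $z_0$ and left multiplication by $z$.
The flag splits as a flag of right $R$-modules, so $E\to H$ is surjective.
Its kernel is nilpotent and is filtered by the bimodules $\Hom_R(\bar C_a,\bar C_b)$ with $a<b$.
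These are free on each side over $R$, by the relations $zc_j=\pm c_jz$.
Hence $E$ has property (L) and is free on each side over $R$.
Moreover, $C$ is an $E$-$R$-bimodule, and this structure extends the one in Step~1.

\emph{Step 3: a derivation of $E$.}
Put $\widetilde E=E\oplus(E\otimes_kC)$. The second summand is a free $R$-bimodule.
Since $zv_0=v_0z$, the map
\[
\pi\colon\widetilde E\to C,\qquad (g,\ g'\otimes c)\mapsto gv_0+g'c,
\]
is an epimorphism of $E$-$R$-bimodules.
As $C=v_0R\oplus F$, there is a section $s$ of $\pi$ that is a morphism of $R$-bimodules and satisfies $s(v_0)=(1,0)$.
Put $N=\Ker\pi$.
Then $\widetilde E=s(C)\oplus N$ as $R$-bimodules, so $N$ is free on each side over $R$.
The space $I=\Hom_R(C,N)$ is an $E$-bimodule, and
\[
\delta\colon E\to I,\qquad \delta(g)(c)=g\,s(c)-s(gc),
\]
is a derivation of degree zero.
It vanishes on $R$, and is therefore a morphism of $R$-bimodules.

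Evaluation at $v_0$ is a split epimorphism $I\to N$ of $R$-bimodules with free kernel $\Hom_R(F,N)$.
Its composite with $\delta$ is the inclusion $E\to\widetilde E$ followed by the projection $1-s\pi$ onto $N$.
In the stable category we have $E\cong\widetilde E=s(C)\oplus N\cong R\oplus N$ and $I\cong N$.
Under these isomorphisms, $\delta$ becomes the projection $R\oplus N\to N$.

\emph{Step 4: the algebra $G$.}
Let $L=E\otimes_kI\otimes_kE$ with the outer $E$-bimodule structure, and let $\mu\colon L\to I$ be the multiplication map.
Then $\mu$ is surjective and $L$ is a free $R$-bimodule.
In the trivial extension algebra $E\ltimes L$, put
\[
G=\{(g,l)\mid\delta(g)=\mu(l)\}.
\]
Since $\delta$ is a derivation vanishing on $R$, this is a graded subalgebra containing $R$.
The projection $G\to E$ is surjective with square zero kernel, so $G$ has property (L).
By Step~3, the exact sequence of $R$-bimodules
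\[
0\to G\to E\oplus L\xrightarrow{(\delta,\,-\mu)}I\to0
\]
shows that $G\cong R$ in the stable category.
The bimodule $R$ is indecomposable and not free, so the assertion follows from the Krull--Schmidt theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Take $G$ as in Proposition~\ref{prop:G}, and let $\gr G$ be the category of graded $G$-modules with morphisms of degree zero.
By property (L), $G$ is an indecomposable projective object of $\gr G$ that is isomorphic to all its degree shifts.

For $j\in\ZZ/p$, let $k_j$ be the simple graded $R$-module in degree $j$, and put $V_j=k_j\otimes_RG$.
Since $G$ is free as a left $R$-module, the projective cover of $k_j$ induces an exact sequence
\begin{equation}\label{eq:V}
0\to V_{j+1}\to G\to V_j\to0,
\end{equation}
and $\Ext^1_{\gr G}(V_j,X)\cong\Ext^1_{\gr R}(k_j,X)$ for every $X\in\gr G$.
As right $R$-modules, $G$ is free and $V_j$ is the direct sum of $k_j$ and a free module, by Proposition~\ref{prop:G}.
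Since $R$ is self-injective, we obtain
\begin{equation}\label{eq:ExtV}
\Ext^1_{\gr G}(V_j,G)=0,\qquad
\Ext^1_{\gr G}(V_0,V_{j+1})\cong
\begin{cases}k&\text{if }j=0,\\0&\text{if }j\ne0.\end{cases}
\end{equation}

The module $V_0$ is a nonzero proper quotient of $G$, so it is indecomposable and not isomorphic to $G$.
Hence $A=\End_{\gr G}(V_0\oplus G)$ is basic with two simple modules.
Put $\Phi=\Hom_{\gr G}(V_0\oplus G,-)$, $P(1)=\Phi(V_0)$ and $P(2)=\Phi(G)$.
By \eqref{eq:ExtV}, the functor $\Phi$ is exact on \eqref{eq:V} for $j\ne0$.
For $j=0$, the cokernel of $P(2)\to P(1)$ is one-dimensional, and hence is $S(1)$.
As $V_p=V_0$, splicing gives a projective resolution
\[
0\to P(1)\to\underbrace{P(2)\to\dots\to P(2)}_{p\text{ terms}}\to P(1)\to S(1)\to0 .
\]
Applying $\Hom_A(-,S(1))$ gives the assertions on $\Ext^m_A(S(1),S(1))$ and on $\pd S(1)$.
Applying $\Hom_A(-,P(2))$ to its projective terms is the same as applying $\Hom_{\gr G}(-,G)$ to the exact sequence $0\to V_0\to G\to\dots\to G\to V_0\to0$ spliced from \eqref{eq:V}.
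The resulting complex is exact by \eqref{eq:ExtV}, so $\Ext^m_A(S(1),P(2))=0$ for all $m$.
\end{proof}

\begin{remark}
The assumption $h\ge1$ in Theorem~\ref{thmB}(3) is necessary.
If $h=0$ and $i\ne j$, then $T(i)$ and $T(j)$ have disjoint supports, so $\Ext^1_A(S(i),S(j))$ embeds into $\Ext^1_A(T(i),T(j))$.
Thus $(\mathrm E_1)$ forces $A$ to be a product of local algebras, and then (T1) forces $T\cong A$.
\end{remark}

\subsection{Self-orthogonality alone}
Outside the unitriangular case, (T1) and (T3) cannot both be removed, as is shown by $T=\DD A$ for a local algebra $A$ that is not self-injective.
One might still expect every self-orthogonal triangular module to be Wakamatsu tilting, like the characteristic modules of mixed stratified algebras \cite{AT,BS}.
Such modules are faithful, so the following example rules this out.
A non-faithful self-orthogonal module with $|\Lambda|$ summands is already given in \cite{CT}. It has finite projective dimension, and so it is not triangular by Theorem~\ref{thm:pretilting}.

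\begin{example}\label{ex:unfaithful}
Suppose that $k^\times$ has an element of infinite order.
By \cite{RZ} (see also \cite{JS}), there are a finite dimensional local $k$-algebra $D$ and a $D$-module $W$ such that $\Ext^m_D(W,D)=0$ for all $m\ge1$, but $W$ does not embed into a free module.
Thus a left $\add D$-approximation $f\colon W\to D^{\oplus r}$ is not injective.
Let $A=\left(\begin{smallmatrix}D&0\\W&k\end{smallmatrix}\right)$, so that $P(1)=D$ and $\rad P(2)=W$.
Let $M$ be the pushout of $f$ and the inclusion $W\subseteq P(2)$. There are exact sequences
\[
0\to W\to P(2)\oplus P(1)^{\oplus r}\to M\to0,\qquad 0\to P(1)^{\oplus r}\to M\to S(2)\to0.
\]
The first gives $\Ext^m_A(M,P(1))=0$ for $m\ge1$.
Since $S(2)$ is injective, the second then gives $\Ext^m_A(M,M)=0$ for $m\ge1$.
Put $T(1)=P(1)$, and let $T(2)$ be the indecomposable summand of $M$ with $T(2)e_2\ne0$.
Then $T$ is triangular for $1<2$ and satisfies (T2), but it is annihilated by the nonzero subspace $\Ker f\subseteq W\subseteq A$.
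\end{example}

\begin{thebibliography}{AHLU}

\bibitem[ACKT]{ACKT} T.~Adachi, A.~Chan, Y.~Kimura and M.~Tsukamoto, \emph{Tilting theoretic approach to quasi-hereditary structures}, arXiv:2507.16575.

\bibitem[AT]{AT} T.~Adachi and M.~Tsukamoto, \emph{Mixed standardization and Ringel duality}, arXiv:2202.06057.

\bibitem[AHLU]{AHLU} I.~\'Agoston, D.~Happel, E.~Luk\'acs and L.~Unger, \emph{Standardly stratified algebras and tilting}, J. Algebra \textbf{226} (2000), 144--160.

\bibitem[APT]{APT} M.~Auslander, M.~I.~Platzeck and G.~Todorov, \emph{Homological theory of idempotent ideals}, Trans. Amer. Math. Soc. \textbf{332} (1992), 667--692.

\bibitem[BS]{BS} J.~Brundan and C.~Stroppel, \emph{Semi-infinite highest weight categories}, arXiv:1808.08022.

\bibitem[CT]{CT} W.~Chang and Q.~Tang, \emph{Tilting completion and full-rank self-orthogonal modules}, arXiv:2608.20722.

\bibitem[CPS1]{CPS1} E.~Cline, B.~Parshall and L.~Scott, \emph{Finite dimensional algebras and highest weight categories}, J. Reine Angew. Math. \textbf{391} (1988), 85--99.

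\bibitem[CPS2]{CPS2} E.~Cline, B.~Parshall and L.~Scott, \emph{Stratifying endomorphism algebras}, Mem. Amer. Math. Soc. \textbf{124} (1996), no.~591.

\bibitem[H]{H} D.~Happel, \emph{Triangulated categories in the representation theory of finite dimensional algebras}, London Math. Soc. Lecture Note Ser. 119, Cambridge University Press, 1988.

\bibitem[J]{J} J.~C.~Jantzen, \emph{Representations of algebraic groups}, second edition, American Mathematical Society, 2003.

\bibitem[JS]{JS} D.~A.~Jorgensen and L.~M.~\c{S}ega, \emph{Independence of the total reflexivity conditions for modules}, Algebr. Represent. Theory \textbf{9} (2006), 217--226.

\bibitem[O]{O} OpenAI, \emph{A counterexample to Tachikawa's second conjecture}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem[R]{R} C.~M.~Ringel, \emph{The category of modules with good filtrations over a quasi-hereditary algebra has almost split sequences}, Math. Z. \textbf{208} (1991), 209--223.

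\bibitem[RZ]{RZ} C.~M.~Ringel and P.~Zhang, \emph{Gorenstein-projective and semi-Gorenstein-projective modules}, Algebra Number Theory \textbf{14} (2020), 1--36.

\bibitem[Th]{Th} R.~W.~Thomason, \emph{The classification of triangulated subcategories}, Compositio Math. \textbf{105} (1997), 1--27.

\bibitem[Ts]{Ts} M.~Tsukamoto, \emph{Standardly stratified structures from tilting modules}, arXiv:2610.39805.

\bibitem[Xi]{Xi} C.~Xi, \emph{Standardly stratified algebras and cellular algebras}, Math. Proc. Cambridge Philos. Soc. \textbf{133} (2002), 37--53.

\end{thebibliography}

\end{document}
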